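\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand*\theenumi{\roman{enumi}}
\renewcommand*\labelenumi{\rm(\theenumi)}
\allowdisplaybreaks

\begin{document}

\title[Weyl's Law and Inverse Uniqueness]{Doubly indefinite boundary eigenvalue problems: \\ Weyl's Law and Inverse Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

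\begin{abstract}
We consider a regular Sturm--Liouville equation $-(py')'+qy=\lambda ry$ in which both $p$ and $r$ may change sign, with separated self-adjoint boundary conditions that are polynomial in $\lambda$. Its linearization in a Krein space need not be definitizable and may have empty resolvent set. We assume only that there are at most countably many points near which $(p,r)$ takes all four combinations of signs. We prove that the resolvent set is nonempty unless an explicit curve in $\R^3$ retraces itself completely. We prove that the eigenvalues, real and nonreal together, obey Weyl's law, with constants obtained by deleting the retraced parts of the curve. If there are no such parts, the Weyl function determines the equation and the boundary condition up to a Liouville transformation. For canonical systems with $\det\mathsf H>0$ the same results hold with no restriction on the sign of $\mathsf H$. For these systems this extends the Krein--de Branges type formula and the uniqueness theorem of de Branges to Krein spaces.
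\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $p$, $q$ and $r$ be real functions on a compact interval $[0,L]$ such that $1/p$, $q$, $r$ are integrable and $1/p$, $r$ are nonzero almost everywhere. Let $v_0(\lambda)$ and $v_1(\lambda)$ be real $2\times1$ vector polynomials without zeros in $\C$. We study the boundary eigenvalue problem
\begin{gather}
-(py')'+qy=\lambda ry, \label{SL}\\
\begin{bmatrix} y\\ py'\end{bmatrix}(0)\in\C\,v_0(\lambda),\qquad
\begin{bmatrix} y\\ py'\end{bmatrix}(L)\in\C\,v_1(\lambda). \label{BC}
\end{gather}
By the results of \'Curgus and Dijksma \cite{CD} it has a self-adjoint linearization $\widetilde A$ in the sum of the Krein space $L^2_r$ and a finite-dimensional space, with the same regular points, spectrum and Jordan chains. This leaves open what the spectrum is. For $r>0$ one can use the theory of Pontryagin spaces, and for $p>0$ that of definitizable operators, as in \cite{CL}. If both functions change sign, neither theory applies, and every complex number can be an eigenvalue.

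Our aim is to treat this doubly indefinite case. Let $Z$ be the closed set of points in every neighborhood of which each of the four sign combinations of $(p,r)$ occurs on a set of positive measure. The only additional hypothesis is that
\begin{equation}\label{H}
Z \ \text{ is at most countable.}
\end{equation}
It holds, for example, if one of the functions $p$, $r$, $pr$ has at most countably many turning points; the other two may then change sign in an arbitrary measurable way. No smoothness is required.

The answers are given in terms of \emph{folds}. These are subintervals on which the curve $\int r\varphi\varphi^\top$ retraces itself, where the entries of $\varphi$ are independent solutions of \eqref{SL} with $\lambda=0$; see Definition~\ref{def-fold}. Let $\ell_\pm$ be what remains of $\int\sqrt{(r/p)_\pm}$ when the folds are deleted. We prove the following.
\begin{itemize}
\item[(A)] The resolvent set of $\widetilde A$ is empty if and only if $[0,L]$ is a fold and the transfer matrix at $\lambda=0$ carries one boundary condition into the other; see Theorem~\ref{th-spec}.
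\item[(B)] Otherwise, for each $\varepsilon\in(0,\pi/2)$, the number of eigenvalues with $|\lambda|\le\Lambda$ and $|\arg(\pm\lambda)|<\varepsilon$ is
\[
\frac{\ell_\pm}{\pi}\sqrt\Lambda+o\bigl(\sqrt\Lambda\bigr),
\]
and only $o(\sqrt\Lambda)$ eigenvalues with $|\lambda|\le\Lambda$ lie outside these two sectors; see Theorem~\ref{th-spec}.
\item[(C)] If there are no folds, the Weyl function determines the equation and $v_1(\lambda)$ up to a Liouville transformation; see Theorem~\ref{th-inv}.
\item[(D)] The analogs of (A)--(C) hold for every regular $2\times2$ canonical system with a real Hamiltonian of positive determinant. Here no hypothesis like \eqref{H} is needed; see Theorem~\ref{th-can}.
\end{itemize}
We do not know whether \eqref{H} can be omitted in (A)--(C), and we do not treat coupled boundary conditions.

For $p>0$ and constant boundary conditions, (B) is the conjecture of J\"orgens proved by Atkinson and Mingarelli \cite{AM}. The first example whose spectrum fills the plane that we know of is in the same paper. When $p$ changes sign, the Pr\"ufer angle gives the existence of real eigenvalues and a lower bound for their number; see Binding and Volkmer \cite{BV}. That bound involves the integral of $\sqrt{(r/p)_\pm}\,\sgn p$, whose modulus is in general smaller than $\ell_\pm$. The nonreal eigenvalues must be counted in (B), because they can form a positive proportion of the spectrum; see Remark~\ref{re-ex}.

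The known uniqueness theorems for merely integrable coefficients use a definite inner product, or one with finitely many negative squares. This is so for the theorem of de Branges \cite{dB} on nonnegative Hamiltonians, for its Pontryagin space version \cite{KW}, for the right-definite results in \cite{Be} and \cite{EGNT}, and for the left-definite results in \cite{BBW} and \cite{EK}. No such inner product is available in (C) and (D). An obstruction similar to a fold appears in Golubkov's work \cite{Go} on piecewise analytic potentials along curves in $\C$.

Folds are tree-like paths in the sense of Hambly and Lyons \cite{HL}, who characterized such paths by the vanishing of all iterated integrals. We use only the easier half of their theorem. The transfer matrix records just four combinations of iterated integrals in each degree, so their converse does not apply. Its analog for transfer matrices is in fact false for general Hamiltonians; see Remark~\ref{re-sharp}. Our proof combines limit sets of subharmonic functions, as in Azarin's theory \cite{Az}, with the fact that large matrices in $SL_2(\C)$ behave like points of a tree, as in \cite{MS}. Two iterations are modeled on De Giorgi's methods in regularity theory.

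The paper is arranged as follows. Section~\ref{sec-fold} defines folds and the reduced lengths $\ell_\pm$. Section~\ref{sec-lim} introduces the limit families, which describe the growth of the transfer matrices. In Section~\ref{sec-canc} we show that a cancellation of growth along just one sequence of scales forces a fold. Section~\ref{sec-growth} contains the Growth Theorem~\ref{th-growth}, from which (A)--(C) are derived in Sections~\ref{sec-spec} and~\ref{sec-inv}. Section~\ref{sec-can} treats canonical systems. Quoted results are collected in Appendix~\ref{AppA}, and the longest proof is in Appendix~\ref{AppB}.

\subsection{Notation}
We write $z=\xi+\iu\eta$, $\D_\varrho=\{z:|z|\le\varrho\}$ and $a_\pm=\max\{\pm a,0\}$. The Lebesgue measure of a set $X$ is $|X|$, and $\|\cdot\|$ is the Euclidean norm or the corresponding operator norm. We put $w=\sqrt{|r/p|}$ and
\[
\mu_\pm(X)=\int_X\sqrt{(r/p)_\pm},\qquad
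\sigma_\pm(X)=\int_X\sqrt{(r/p)_\pm}\,\sgn p,\qquad
\mathsf J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
The \emph{transfer matrix} $\W(t,s;\lambda)$ maps $[y,\,py']^\top(s)$ to $[y,\,py']^\top(t)$ for all solutions $y$ of \eqref{SL}. Its determinant is $1$, so it has the same norm as its inverse, and this norm is at least $1$.

All our notions are invariant under an increasing change of the variable $x$ that is absolutely continuous together with its inverse. In the proofs we therefore assume, where convenient, that
\[
|1/p|+|q|+|r|=1.
\]
A point of $(0,L)$ is \emph{ordinary} if it is a Lebesgue point of $1/p$ and of $r$ at which both are nonzero. Almost every point is ordinary.

Limits of subharmonic functions are taken in $\Lloc$ and identified with their subharmonic representatives. Relations between them hold almost everywhere. An inequality between two subharmonic functions then holds everywhere.

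\section{Folds and reduced lengths}\label{sec-fold}

Let $\varphi(x)^\top$ be the first row of $\W(x,0;0)$. We associate with \eqref{SL} the curve
\[
\Gamma(x)=\int_0^x r\varphi\varphi^\top,\qquad 0\le x\le L,
\]
in the three-dimensional space of real symmetric $2\times2$ matrices.

\begin{definition}\label{def-fold}
Let $s<t$. A \emph{height function} on $[s,t]$ is an absolutely continuous function $h\ge0$ with $h(s)=h(t)=0$ and $|h'|=w$ almost everywhere. Points $x\le x'$ are \emph{paired} by $h$ if
\[
h(x)=h(x')=\min_{[x,x']}h .
\]
The interval $[s,t]$ is a \emph{fold} if it has a height function such that $\Gamma(x)=\Gamma(x')$ for all paired points. The \emph{reduced lengths} of $[s,t]$ are
\[
\ell_\pm(s,t)=\inf\mu_\pm\bigl([s,t]\setminus(F_1\cup\dots\cup F_n)\bigr),
\]
where $n\ge0$ and $F_1,\dots,F_n\subseteq[s,t]$ are folds with disjoint interiors. We write $\ell_\pm=\ell_\pm(0,L)$.
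\end{definition}

The interval between two distinct paired points of a fold is again a fold. The simplest fold is an interval on which $p$, $q$ and $r$ are odd about the midpoint. If $\Gamma$ has no self-intersections, there are no folds and $\ell_\pm=\mu_\pm([0,L])$.

\begin{lemma}\label{le-fold}
If $[s,t]$ is a fold, then $\W(t,s;\lambda)$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
The substitution $[y,\,py']^\top=\W(x,0;0)Y$ turns \eqref{SL} into $Y'=\lambda\mathsf J\Gamma'Y$. For $n\ge1$, the entries of the coefficient of $\lambda^n$ in the transfer matrix of this system are linear combinations of iterated integrals of $\Gamma$ of order $n$. They vanish by Theorem~\ref{th-HL}.
\end{proof}

\section{Limit families}\label{sec-lim}

\subsection{Upper and lower bounds}
For $R\ge1$ and $\lambda=R^2z^2$, the vector $Y=[y,\,py'/R]^\top$ satisfies
\begin{equation}\label{sys}
Y'=N\begin{bmatrix}0&a\\ c-z^2b&0\end{bmatrix}Y
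\end{equation}
with $N=R$, $a=1/p$, $b=r$ and $c=q/R^2$. We denote its transfer matrix by
\[
\W_R(t,s;z)=\diag(1,1/R)\,\W(t,s;R^2z^2)\diag(1,R).
\]
The next lemma allows varying coefficients, since it will also be applied to short intervals after a magnification.

\begin{lemma}\label{le-bounds}
Let $N_n\to\infty$. Let $a_n,b_n,c_n$ be uniformly bounded real functions on a compact interval $X$ which converge in $L^1$ to $a,b,0$, where $ab\ne0$ almost everywhere. Let $\mathcal V_n(z)$ be the transfer matrix across $X$ of the corresponding system \eqref{sys}. Define $\mu_\pm=\mu_\pm(X)$ and $\sigma_\pm=\sigma_\pm(X)$ with $1/p=a$ and $r=b$. Then the sequence $N_n^{-1}\log\|\mathcal V_n\|$ is precompact in $\Lloc(\C)$, and each of its limit points $u$ has the following properties.
\begin{enumerate}
\item $0\le u(z)\le\mu_+|\eta|+\mu_-|\xi|$ and $u(z)=u(\bar z)=u(-z)$.
\item $u(z)-|\sigma_+||\eta|-|\sigma_-||\xi|$ is subharmonic in $\C$.
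\item If $a$ and $b$ are constant and $ab=1$, then $u(z)=|X||\eta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions are subharmonic, nonnegative and bounded by $C(1+|z|^2)$, and they have the stated symmetries. Precompactness follows from Theorem~\ref{th-sub}.

Given $\varepsilon>0$, choose real step functions $\nu>0$, $\omega$ and $\chi$, the last with values $\pm1$, such that
\[
\|a\nu-\omega\|_{L^1}+\|b/\nu-\chi\omega\|_{L^1}<\varepsilon,\qquad
\bigl\|\omega\chi_\pm-\sqrt{(ab)_\pm}\,\sgn a\bigr\|_{L^1}<\varepsilon .
\]
To obtain them, cut off $\sqrt{|b/a|}$ from above and below, and approximate this function, $\sqrt{|ab|}\sgn a$ and $\sgn(ab)$ boundedly almost everywhere. Fix $z\ne0$. On each interval where the three step functions are constant, $\widehat Y=\diag(1,1/(z\nu))Y$ satisfies
\[
\widehat Y'=N_n\Bigl(z\omega\begin{bmatrix}0&1\\-\chi&0\end{bmatrix}+\mathcal E_n\Bigr)\widehat Y,
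\qquad\text{where}\quad
\limsup_{n\to\infty}\int_X\|\mathcal E_n\|\le\varepsilon|z| .
\]

(i) The Hermitian part of the first summand has norm $|\omega\eta|$ if $\chi=1$ and $|\omega\xi|$ if $\chi=-1$. The jumps of $\nu$ contribute a factor independent of $n$. Apply Gronwall's inequality and let $n\to\infty$, then $\varepsilon\to0$.

(ii) Let $z=\xi>0$ and let $Y$ start at one of the two unit vectors. Write $\widehat Y=\|\widehat Y\|[\sin\theta,\,\cos\theta]^\top$. Then
\[
\theta'=N_n\xi\omega(\cos^2\theta+\chi\sin^2\theta)+e,\qquad |e|\le N_n\|\mathcal E_n\|.
\]
On an interval with $\chi=-1$ the angle changes by at most $2\pi+2\int|e|$. Indeed, to increase by $k\pi$ it must cross $k-1$ arcs of length $\pi/2$ on which $\omega\cos2\theta\le0$, and similarly for a decrease. On an interval with $\chi=1$ we have $\theta'=N_n\xi\omega+e$. Finally, $Y$ and $\widehat Y$ lie in the same quadrant. Hence the total change $\theta_n(\xi)$ of the angle of $Y$ satisfies $\theta_n(\xi)/N_n\to\sigma_+\xi$.

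Since $\theta_n$ is continuous, every entry of $\mathcal V_n$ has at least $N_n\bigl(|\sigma_+|(\xi_2-\xi_1)/\pi-o(1)\bigr)$ zeros in $[\xi_1,\xi_2]\subset(0,\infty)$. By symmetry the same holds on the negative axis. Replacing $b_n$ by $-b_n$ gives the same on the imaginary axis with $\sigma_-$. Pass to a subsequence along which $N_n^{-1}$ times the logarithm of the modulus of each entry converges or tends to $-\infty$. The Riesz measure of each finite limit dominates that of $|\sigma_+||\eta|+|\sigma_-||\xi|$. As $u$ is the maximum of these limits, (ii) follows.

(iii) By (i) and (ii), $u-|X||\eta|$ is subharmonic and nonpositive in $\C$ and vanishes at $0$. So it vanishes identically.
\end{proof}

\subsection{Definition and the four point inequality}
Put
\[
u^R_{s,t}(z)=R^{-1}\log\|\W_R(t,s;z)\|.
\]
For fixed $z$ this is a pseudometric on $[0,L]$, and
\begin{equation}\label{lip}
u^R_{s,t}(z)\le(1+|z|^2)|t-s| .
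\end{equation}
By Theorem~\ref{th-sub} and the Arzel\`a--Ascoli theorem, the maps $(s,t)\mapsto u^R_{s,t}$ form a precompact subset of the metrizable space $C([0,L]^2;\Lloc(\C))$.

\begin{definition}
A \emph{limit family} $u=(u_{s,t})$ is a limit of $u^{R_n}$ in this space along a sequence $R_n\to\infty$.
\end{definition}

The set of limit families is nonempty and compact. If $u$ is a limit family and $\varrho>0$, then so is $u(\varrho z)/\varrho$, which belongs to the sequence $\varrho R_n$. Each $u_{s,t}$ satisfies Lemma~\ref{le-bounds} with $X=[s,t]$. By Lemma~\ref{le-fold},
\begin{equation}\label{foldzero}
u_{s,t}\equiv0\quad\text{if $[s,t]$ is a fold.}
\end{equation}

For finite sets $\mathfrak Y,\mathfrak Y'$ of solutions of \eqref{sys}, let $\langle\mathfrak Y,\mathfrak Y'\rangle$ be the maximum of the constants $|\det[Y,Y']|$ with $Y\in\mathfrak Y$ and $Y'\in\mathfrak Y'$. The Pl\"ucker identity gives
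\begin{equation}\label{pluck}
\langle\mathfrak Y_1,\mathfrak Y_2\rangle\langle\mathfrak Y_3,\mathfrak Y_4\rangle
\le2\max\bigl\{\langle\mathfrak Y_1,\mathfrak Y_3\rangle\langle\mathfrak Y_2,\mathfrak Y_4\rangle,\
\langle\mathfrak Y_1,\mathfrak Y_4\rangle\langle\mathfrak Y_2,\mathfrak Y_3\rangle\bigr\}.
\end{equation}
Let $\mathfrak Y_x$ consist of the two solutions that are equal to the unit vectors at $x$. Then $\langle\mathfrak Y_s,\mathfrak Y_t\rangle$ is the largest modulus of an entry of $\W_R(t,s;z)$. Hence for any four points, labeled $1,2,3,4$,
\begin{equation}\label{four}
u_{1,2}+u_{3,4}\le\max\{u_{1,3}+u_{2,4},\ u_{1,4}+u_{2,3}\}.
\end{equation}
This and the triangle inequality yield the implication
\begin{equation}\label{seg}
u_{1,2}+u_{2,3}=u_{1,3}\quad\Rightarrow\quad
u_{4,2}=\max\{u_{4,1}-u_{1,2},\ u_{4,3}-u_{2,3}\}.
\end{equation}

\section{Cancellation forces a fold}\label{sec-canc}

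The results of this section do not require \eqref{H}. The first one turns information at high energy into an exact identity at $\lambda=0$. Its proof occupies Appendix~\ref{AppB}.

\begin{theorem}\label{th-key}
Let $u$ be a limit family, let $s_0,t_0$ be ordinary points, and put
\begin{equation}\label{coord}
s(\tau)=s_0+\tau/w(s_0),\qquad t(\tau)=t_0-\tau/w(t_0).
\end{equation}
If $\sup_{\D_1}u_{s(\tau),t(\tau)}=o(\tau)$ as $\tau\to0$, then
\[
\frac{\Gamma'(s_0)}{w(s_0)}+\frac{\Gamma'(t_0)}{w(t_0)}=0 .
\]
\end{theorem}

\begin{corollary}\label{co-fold}
Let $u$ be a limit family, $\varrho>0$, and $h$ a height function on an interval $I$. If $u_{x,x'}=0$ on $\D_\varrho$ for all paired points $x,x'$, then $I$ is a fold with height function $h$.
\end{corollary}

\begin{proof}
After rescaling $u$ we have $\varrho=1$. Let $x<x'$ be paired. Since $|h'|=w$, the area formula gives
\[
\Gamma(x')-\Gamma(x)=\int_{h(x)}^\infty\ \sum_{y\in[x,x'],\ h(y)=c}\frac{\Gamma'(y)}{w(y)}\,dc .
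\]
For almost every $c>h(x)$ the level set in the sum is finite and consists of ordinary points at which $h'=\pm w\ne0$. It then splits into pairs $s_0<t_0$ with $h>c$ on $(s_0,t_0)$, $h'(s_0)=w(s_0)$ and $h'(t_0)=-w(t_0)$.

For small $|\tau|$ consider the component of $\{h>c+\tau\}$ containing $(s_0+t_0)/2$. Its endpoints are paired, and they equal $s(\tau)+o(\tau)$ and $t(\tau)+o(\tau)$. By \eqref{lip} the hypothesis of Theorem~\ref{th-key} holds. Hence the terms of the sum cancel in pairs.
\end{proof}

\section{Growth of the transfer matrix}\label{sec-growth}

\subsection{Rigid families}

\begin{definition}
A limit family $u$ is \emph{rigid} on a compact interval $I$ if there are numbers $d_\pm(s,t)$ such that
\[
u_{s,t}(z)=d_+(s,t)|\eta|+d_-(s,t)|\xi|\quad\text{for all}\quad s,t\in I .
\]
We then write $d=d_++d_-$.
\end{definition}

In this case $d_\pm$ are pseudometrics, and $d(s,t)=u_{s,t}(1+\iu)$ satisfies \eqref{four}. By Lemma~\ref{le-bounds},
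\begin{equation}\label{dbounds}
|\sigma_\pm([s,t])|\le d_\pm(s,t)\le\mu_\pm([s,t]).
\end{equation}

\begin{lemma}\label{le-rigid}
Let $u$ be rigid on $[s,t]$, $s<t$. Put $h=d(s,\cdot)$ and
\[
E=\bigl\{x\in[s,t]:h(x)=\min\nolimits_{[x,t]}h\bigr\}.
\]
\begin{enumerate}
\item $|h'|=w$ almost everywhere, and $d(x,x')\le h(x)+h(x')-2\min_{[x,x']}h$.
\item If $d(s,t)=0$, then $[s,t]$ is a fold.
\item $h(E)=[0,d(s,t)]$. For $x\le x'\le x''$ in $E$ we have
\[
d(x,x')=h(x')-h(x)\quad\text{and}\quad u_{x,x'}+u_{x',x''}=u_{x,x''}.
\]
\item $d_\pm(s,t)=\ell_\pm(s,t)$, and $\widetilde u_{s,t}\le u_{s,t}$ for every limit family $\widetilde u$.
\end{enumerate}
The same holds with the orientation of the interval reversed.
\end{lemma}

\begin{proof}
(i) By \eqref{dbounds}, $h$ is Lipschitz and $|h'|\le w$. At an ordinary point $x$ the same bounds give $d(x,x\pm\tau)=w(x)\tau+o(\tau)$ and $d(x-\tau,x+\tau)=2w(x)\tau+o(\tau)$. So \eqref{four} for the points $s,x,x-\tau,x+\tau$ shows that
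\[
\max h(x\pm\tau)\ge h(x)+w(x)\tau-o(\tau).
\]
Hence $|h'|=w$ almost everywhere.

Put $(x|x')=\frac12(h(x)+h(x')-d(x,x'))$. By \eqref{four}, $(x|x'')\ge\min\{(x|x'),(x'|x'')\}$. Applying this along finer and finer partitions of $[x,x']$ gives $(x|x')\ge\min_{[x,x']}h$, as claimed.

(ii) By (i), $h$ is a height function and $d$ vanishes on paired points. Apply Corollary~\ref{co-fold}.

(iii) The last point at which $h$ takes a given value in $[0,h(t)]$ belongs to $E$. The formula for $d$ follows from (i) and the triangle inequality. Thus $d$ is additive along $E$. Since $d_+$ and $d_-$ are subadditive, each of them is additive along $E$.

(iv) The set $E$ is closed and contains $s$ and $t$. The Lipschitz function $x\mapsto\min_{[x,t]}h$ is nondecreasing, equals $h$ on $E$, and is constant on each complementary interval of $E$. Consequently
\[
\mu_+(E)+\mu_-(E)=\int_Ew=d(s,t),
\]
and by (ii) and (iii) the closures of the complementary intervals are folds.

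Remove from $[s,t]$ finitely many folds with disjoint interiors and call the rest $X$. The triangle inequality, \eqref{foldzero} and Lemma~\ref{le-bounds}(i) give $\widetilde u_{s,t}\le\mu_+(X)|\eta|+\mu_-(X)|\xi|$. It follows that
\[
\widetilde u_{s,t}\le\mu_+(E)|\eta|+\mu_-(E)|\xi|,
\]
and, with $\widetilde u=u$, that $d_\pm(s,t)\le\ell_\pm(s,t)\le\mu_\pm(E)$. The sums of the outer terms agree, so all these numbers agree.
\end{proof}

\subsection{Two sources of rigidity}
We call a compact interval \emph{rigid} if every limit family is rigid on it.

\begin{lemma}\label{le-three}
If one of the four sign combinations of $(p,r)$ occurs in a compact interval $I$ only on a null set, then $I$ is rigid.
\end{lemma}

\begin{proof}
Replacing $r$ by $-r$ and $z$ by $\iu z$ if necessary, we may assume that $|\sigma_-|=\mu_-$ on all subintervals of $I$. Let $u$ be a limit family and $[s,t]\subseteq I$. By Lemma~\ref{le-bounds}, the function
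\[
F=\mu_+([s,t])\,\eta+\mu_-([s,t])\,|\xi|-u_{s,t}
\]
is superharmonic in the upper half-plane, and $0\le F\le C|z|$. Its mean $\mathcal M_F$ from Lemma~\ref{le-half} is bounded and nonincreasing. Put $c=\mathcal M_F(0+)$.

Let $u^0$ be a limit point of the families $u(\varrho z)/\varrho$ as $\varrho\to0$. It is a limit family. The corresponding function $F^0$ has mean $c$ at almost every radius, so $F^0=c\eta$. This holds for all $[s,t]\subseteq I$, so $u^0$ is rigid on $I$. Lemma~\ref{le-rigid}(iv) now gives $u_{s,t}\le u^0_{s,t}$, that is, $F\ge c\eta$. Since $\mathcal M_F\le c$, we conclude that $F=c\eta$.
\end{proof}

\begin{lemma}\label{le-glue}
The union of two adjacent rigid intervals is rigid.
\end{lemma}

\begin{proof}
Let $x_0$ be the common endpoint, let $s<x_0<t$ lie in the union, and let $u$ be a limit family. We must show that $u_{s,t}$ is a linear combination of $|\eta|$ and $|\xi|$.

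\smallskip\noindent\emph{Step~1. The overlap.}
Put $g(x)=d(s,x)-d(s,x_0)$ on $[s,x_0]$ and $g(x)=d(x,t)-d(x_0,t)$ on $[x_0,t]$. Let $\tau_1=\min\{d(s,x_0),d(x_0,t)\}$. For $0\le\tau\le\tau_1$ let $\alpha(\tau)\le x_0\le\beta(\tau)$ be the points nearest to $x_0$ at which $g=-\tau$. They belong to the sets $E$ of Lemma~\ref{le-rigid} for $[s,x_0]$ and for the reversed interval $[x_0,t]$.

Let $\tau_*\le\tau_1$ be the largest number such that $u_{\alpha(\tau),\beta(\tau)}\equiv0$ for all $\tau\le\tau_*$. Put $s_*=\alpha(\tau_*)$, $t_*=\beta(\tau_*)$ and
\[
\Omega=\tfrac12\bigl(u_{s,s_*}+u_{t_*,t}-u_{s,t}\bigr).
\]
It suffices to prove $\Omega\equiv0$. Suppose not. By the triangle inequality, $0\le\Omega\le\min\{u_{s,s_*},u_{t_*,t}\}$, so $\tau_*<\tau_1$. The function $\Omega$ is superharmonic in the open quadrants. By symmetry it is positive in all four.

For $0\le\tau\le\tau_1-\tau_*$ put
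\[
f_\tau=u_{s_*,\alpha(\tau_*+\tau)},\qquad f'_\tau=u_{t_*,\beta(\tau_*+\tau)},\qquad
U_\tau=u_{\alpha(\tau_*+\tau),\beta(\tau_*+\tau)} .
\]
Lemma~\ref{le-rigid}(iii) and two applications of \eqref{seg} give
\[
U_\tau=\max\{|f_\tau-f'_\tau|,\ f_\tau+f'_\tau-2\Omega\}.
\]
Both $f_\tau$ and $f'_\tau$ are combinations of $|\eta|$ and $|\xi|$ whose coefficients are nondecreasing in $\tau$ and have sum $\tau$. Hence, with $V=\bigl||\xi|-|\eta|\bigr|$, $k_\tau=\min\{f_\tau,f'_\tau\}$ and a constant $e_\tau\ge0$,
\begin{equation}\label{U}
U_\tau=e_\tau V+2(k_\tau-\Omega)_+ .
\end{equation}
Moreover $k_\tau\le\tau|z|$, and $k_\tau-k_{\tau'}\ge(\tau-\tau')\min\{|\xi|,|\eta|\}$ for $\tau'\le\tau$.

\smallskip\noindent\emph{Step~2. $U_\tau$ vanishes on $\D_{1/2}$ for small $\tau$.}
Let $P(\tau,\varrho)$ be the supremum of $U_{\tau''}$ over $\D_\varrho$ and $\tau''\le\tau$. Let $\tau''\le\tau'\le\tau$ and $\frac12\le\varrho'<\varrho\le2$, and put $X=\{z\in\D_\varrho:\Omega<k_{\tau'}\}$. In $\D_\varrho$ the last term of \eqref{U} for $U_{\tau''}$ is supported in $X$ and bounded by $P(\tau,\varrho)$.

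Near the point $1/4$ we have $V=\xi-|\eta|$. So there is a test function $\psi\ge0$ supported in $\D_{1/2}$ with $\int V\nabla^2\psi<0$. Since $\int U_{\tau''}\nabla^2\psi\ge0$, we obtain $e_{\tau''}\le CP(\tau,\varrho)|X|$; in this step $C$ denotes absolute constants. Thus $\int_{\D_\varrho}U_{\tau''}\le CP(\tau,\varrho)|X|$, and the mean value inequality gives
\begin{equation}\label{DG}
P(\tau',\varrho')\le C(\varrho-\varrho')^{-2}P(\tau,\varrho)\,|X| .
\end{equation}

First take $\tau'=\tau$, $\varrho=2$ and $\varrho'=1$. We have $P(\tau,2)\le4\tau$, and $|X|\to0$ as $\tau\to0$ because $\Omega>0$ almost everywhere. Hence $P(\tau,1)=o(\tau)$.

Next let $\tau'<\tau$. On $X$ we have $U_\tau\ge2(\tau-\tau')\min\{|\xi|,|\eta|\}$. Therefore $|X|\le CP(\tau,\varrho)/(\tau-\tau')$. Put $\varrho_j=(1+2^{-j})/2$ and $P_j=P(\varrho_j\tau,\varrho_j)/\tau$. Then \eqref{DG} yields
\[
P_{j+1}\le C\,8^jP_j^2 .
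\]
For small $\tau$ we have $P_0\le1/(8C)$, and induction gives $P_j\le8^{-j}P_0$. Thus $P(\tau/2,1/2)=0$.

\smallskip\noindent\emph{Step~3. The contradiction.}
By Step~2 there is $\tau^*>\tau_*$ such that $u_{\alpha(\tau),\beta(\tau)}=0$ on $\D_{1/2}$ for all $\tau\le\tau^*$. By Lemma~\ref{le-rigid}(i), $g+\tau^*$ is a height function on $[\alpha(\tau^*),\beta(\tau^*)]$, and $d$ vanishes on paired points on the same side of $x_0$. If $x\le x_0\le x'$ are paired and $g(x)=-\tau$, then $x$ is paired with $\alpha(\tau)$ and $x'$ with $\beta(\tau)$. So $u_{x,x'}=0$ on $\D_{1/2}$ for all paired points.

By Corollary~\ref{co-fold}, all intervals $[\alpha(\tau),\beta(\tau)]$ with $0<\tau\le\tau^*$ are folds. In view of \eqref{foldzero}, this contradicts the maximality of $\tau_*$.
\end{proof}

\subsection{The Growth Theorem}

\begin{theorem}\label{th-growth}
Assume \eqref{H} and let $0\le s<t\le L$. Then, in $\Lloc(\C)$,
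\[
\lim_{R\to\infty}\frac1R\log\|\W(t,s;R^2z^2)\|=\ell_+(s,t)|\eta|+\ell_-(s,t)|\xi| .
\]
Moreover, these three conditions are equivalent:
\begin{enumerate}
\item $[s,t]$ is a fold;
\item $\W(t,s;\lambda)$ does not depend on $\lambda$;
\item $\ell_+(s,t)=\ell_-(s,t)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_0$ be the set of points that have no rigid neighborhood in $[0,L]$. It is closed, and $Z_0\subseteq Z$ by Lemma~\ref{le-three}. By Lemma~\ref{le-glue} every compact interval disjoint from $Z_0$ is rigid. By \eqref{lip} so is every compact interval whose interior is disjoint from $Z_0$. Lemma~\ref{le-glue} then shows that $Z_0$ has no isolated points. A countable compact set without isolated points is empty. Hence $[0,L]$ is rigid.

By Lemma~\ref{le-rigid}(iv) there is only one limit family, and it has the stated form. The norms of $\W$ and $\W_R$ differ by a factor of at most $R$, so the limit formula follows. The implication (i)$\Rightarrow$(ii) is Lemma~\ref{le-fold}, (ii)$\Rightarrow$(iii) follows from the formula, and (iii)$\Rightarrow$(i) is Lemma~\ref{le-rigid}(ii).
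\end{proof}

\section{The spectrum of the linearization}\label{sec-spec}

The eigenvalues of \eqref{SL}, \eqref{BC} are the zeros of the real entire function
\[
\Delta(\lambda)=\det\bigl[\W(L,0;\lambda)v_0(\lambda),\ v_1(\lambda)\bigr].
\]
We count them with their multiplicities as zeros. All other $\lambda\in\C$ are regular points, since the Green's function is then bounded. The set of eigenvalues is symmetric about $\R$, so Theorem~\ref{th-CD} gives
\[
\rho(\widetilde A)\cap\C=\{\lambda:\Delta(\lambda)\ne0\}.
\]

\begin{theorem}\label{th-spec}
Assume \eqref{H}.
\begin{enumerate}
\item If $[0,L]$ is a fold, then $\Delta(\lambda)$ is the polynomial $\det[\W(L,0;0)v_0(\lambda),\,v_1(\lambda)]$, and $\rho(\widetilde A)=\emptyset$ if and only if this polynomial is zero.
\item If $[0,L]$ is not a fold, then $\ell_++\ell_->0$ and $\rho(\widetilde A)\ne\emptyset$. For $0<\varepsilon<\pi/2$ and $\Lambda\to\infty$,
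\[
\#\bigl\{\lambda:\Delta(\lambda)=0,\ |\lambda|\le\Lambda,\ |\arg(\pm\lambda)|<\varepsilon\bigr\}
=\frac{\ell_\pm}{\pi}\sqrt\Lambda+o\bigl(\sqrt\Lambda\bigr),
\]
and the number of the remaining eigenvalues with $|\lambda|\le\Lambda$ is $o(\sqrt\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from Lemma~\ref{le-fold}. In case (ii), Theorem~\ref{th-growth} gives $\ell_++\ell_->0$ and a unique limit family $u$. We show that
\begin{equation}\label{Delta}
R^{-1}\log|\Delta(R^2z^2)|\to u_{0,L}=\ell_+|\eta|+\ell_-|\xi|\quad\text{in }\Lloc(\C).
\end{equation}

Let $Y_{\mathsf a}$ and $Y_{\mathsf b}$ be the solutions of \eqref{sys} corresponding to the data $v_0(R^2z^2)$ at $0$ and $v_1(R^2z^2)$ at $L$. Every sequence $R\to\infty$ has a subsequence along which $R^{-1}\log\|Y_{\mathsf a}(t)\|$ and $R^{-1}\log\|Y_{\mathsf b}(t)\|$ have limits $u_{\mathsf a,t}$ and $u_{\mathsf b,t}$ for all $t$. These are not $-\infty$, because at $z=0$ the norms are at least $c/R$ with $c>0$. For the same reason
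\begin{equation}\label{meanpos}
\int_{\D_1}u_{\mathsf a,t}\ge0 .
\end{equation}
We may also assume that the left side of \eqref{Delta} has a limit $u_{\mathsf a,\mathsf b}$, possibly $-\infty$. As $v_0$ and $v_1$ are polynomials, $u_{\mathsf a,0}\le0$ and $u_{\mathsf b,L}\le0$, and each of $u_{\mathsf a,L}$, $u_{\mathsf b,0}$, $u_{\mathsf a,\mathsf b}$ is at most $u_{0,L}$. By \eqref{pluck}, the inequality \eqref{four} remains valid when $\mathsf a$ and $\mathsf b$ are among the four points.

The function $\Omega=u_{0,L}-u_{\mathsf a,L}\ge0$ is superharmonic in the open quadrants. Suppose $\Omega\not\equiv0$. By symmetry it is then positive in all of them. For small $\tau>0$, Lemma~\ref{le-rigid}(iii) provides $t$ with $d(0,t)=\tau$ and $u_{0,t}+u_{t,L}=u_{0,L}$. Then \eqref{four} for $\mathsf a,t,0,L$ gives
\[
u_{\mathsf a,t}\le\max\{-u_{0,t},\ u_{0,t}-\Omega\}.
\]
On $\D_1$ we have $u_{0,t}\le\tau$, and the integral of $u_{0,t}$ is $4\tau/3$. Hence
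\[
\int_{\D_1}u_{\mathsf a,t}\le-\tfrac43\tau+2\tau\,\bigl|\{z\in\D_1:\Omega<2\tau\}\bigr| .
\]
For small $\tau$ this contradicts \eqref{meanpos}. So $u_{\mathsf a,L}=u_{0,L}$, and likewise $u_{\mathsf b,0}=u_{0,L}$.

Now \eqref{four} for $\mathsf a,L,\mathsf b,0$ gives $2u_{0,L}\le\max\{u_{\mathsf a,\mathsf b}+u_{0,L},\,0\}$. Since $u_{0,L}>0$ almost everywhere, $u_{\mathsf a,\mathsf b}=u_{0,L}$. This proves \eqref{Delta}.

In particular $\Delta\not\equiv0$. The Riesz measure of the limit in \eqref{Delta} is carried by the axes, with density $\ell_+/\pi$ on $\R$ and $\ell_-/\pi$ on $\iu\R$. Each eigenvalue $\lambda$ gives the two zeros $z=\pm\sqrt\lambda/R$. The counting formulas follow from the weak convergence of the Riesz measures.
\end{proof}

\begin{remark}\label{re-ex}
If $p$ or $r$ has constant sign, then $|\sigma_\pm|=\mu_\pm$, and \eqref{dbounds} gives the classical constants $\ell_\pm=\mu_\pm([0,L])$. For a different example, let $p=r=1$ on $(0,1)$ and $p=r=-c$ on $(1,1+\gamma)$, where $c>0$ and $0<\gamma<1$. Take $q=0$ and Dirichlet conditions. Up to sign,
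\[
2z\Delta(z^2)=(1-1/c)\sin\bigl((1+\gamma)z\bigr)+(1+1/c)\sin\bigl((1-\gamma)z\bigr).
\]
For $c=1$ there is a fold and $\ell_+=1-\gamma$. For $c\ne1$ we have $\ell_+=1+\gamma$. If $c\ne1$ is close to $1$, the real zeros still have density $(1-\gamma)/\pi$, so a positive proportion of the eigenvalues is nonreal.
\end{remark}

\section{Uniqueness in the inverse problem}\label{sec-inv}

Let $\psi$ solve \eqref{SL} with $[\psi,\,p\psi']^\top(L)=v_1(\lambda)$. The \emph{Weyl function} is
\[
m(\lambda)=(p\psi')(0)/\psi(0)\in\C\cup\{\infty\}.
\]

\begin{theorem}\label{th-inv}
Consider two equations, with coefficients $p,q,r$ on $[0,L]$ and $\widetilde p,\widetilde q,\widetilde r$ on $[0,\widetilde L]$, and with boundary polynomials $v_1$ and $\widetilde v_1$. Assume that both satisfy \eqref{H} and have no folds. Then $m=\widetilde m$ if and only if there are an increasing absolutely continuous bijection $\tau:[0,L]\to[0,\widetilde L]$ and a function $\kappa>0$ with the following properties.
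\begin{enumerate}
\item $\kappa$ and $p\kappa'$ are absolutely continuous, $\kappa(0)=1$ and $(p\kappa')(0)=0$.
\item Almost everywhere,
\[
\widetilde p\circ\tau=\tau'\kappa^2p,\qquad
\tau'\,\widetilde r\circ\tau=\kappa^2r,\qquad
\tau'\,\widetilde q\circ\tau=\kappa\bigl(q\kappa-(p\kappa')'\bigr).
\]
\item $v_1$ is a constant multiple of $\mathsf K(L)\widetilde v_1$, where $\mathsf K=\begin{bmatrix}\kappa&0\\ p\kappa'&1/\kappa\end{bmatrix}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $m=\widetilde m$. Define an equation on $[-L,\widetilde L]$ with the coefficients $-p(-x)$, $-q(-x)$, $-r(-x)$ for $x<0$ and $\widetilde p,\widetilde q,\widetilde r$ for $x>0$. It satisfies \eqref{H}, and its transfer matrix from $0$ to $-x$ is $\W(x,0;\lambda)$. Impose the boundary conditions given by $v_1$ at $-L$ and by $\widetilde v_1$ at $\widetilde L$. Since $m=\widetilde m$, every $\lambda$ is an eigenvalue. By Theorem~\ref{th-spec}, $[-L,\widetilde L]$ is a fold. Let $h$ be its height function.

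By Theorem~\ref{th-growth}, neither half of the interval contains a fold. Hence $h$ is nondecreasing on $[-L,0]$, since otherwise a component of some set $\{h>c\}$ would give a fold there. Likewise $h$ is nonincreasing on $[0,\widetilde L]$. So $-x$ is paired with the point $\tau(x)$ defined by
\[
\int_0^xw=\int_0^{\tau(x)}\widetilde w .
\]
As $w$ and $\widetilde w$ are positive almost everywhere, $\tau$ is an absolutely continuous bijection with $\tau'>0$ almost everywhere. By Lemma~\ref{le-fold},
\begin{equation}\label{K}
\mathsf K(x)=\W(x,0;\lambda)\,\widetilde\W(\tau(x),0;\lambda)^{-1}
\end{equation}
does not depend on $\lambda$. This matrix is real, has determinant $1$, equals the identity at $0$, and satisfies
\[
\mathsf K'=\begin{bmatrix}0&1/p\\ q-\lambda r&0\end{bmatrix}\mathsf K
-\tau'\,\mathsf K\Bigl(\begin{bmatrix}0&1/\widetilde p\\ \widetilde q-\lambda\widetilde r&0\end{bmatrix}\circ\tau\Bigr).
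\]
The coefficient of $\lambda$ gives $\mathsf K_{12}=0$ and, with $\kappa=\mathsf K_{11}$, the formula for $\widetilde r$. The remaining entries give $\mathsf K_{21}=p\kappa'$ and the formulas for $\widetilde p$ and $\widetilde q$. Finally, $m=\widetilde m$ and \eqref{K} show that $v_1(\lambda)$ and $\mathsf K(L)\widetilde v_1(\lambda)$ are parallel for all $\lambda$. Both are polynomials without zeros, so (iii) holds.

Conversely, (i) and (ii) imply the differential equation for $\mathsf K$ and hence \eqref{K}. Together with (iii) this gives $m=\widetilde m$.
\end{proof}

\begin{corollary}
Assume \eqref{H} and that there are no folds. The two spectra, with multiplicities, that belong to the conditions $y(0)=0$ and $(py')(0)=0$ determine the equation and $v_1$ up to the transformations in Theorem~{\rm\ref{th-inv}} and multiplication of the equation by a nonzero real constant.
\end{corollary}

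\begin{proof}
The entire functions $\psi(0)$ and $(p\psi')(0)$ are nonzero by Theorem~\ref{th-spec} and have order at most $1/2$. So their zeros determine $m$ up to a real factor. Multiplying $p$, $q$, $r$ and the second entry of $v_1$ by a constant multiplies $m$ by that constant.
\end{proof}

\section{Canonical systems}\label{sec-can}

Let $\mathsf H$ be an integrable real symmetric $2\times2$ matrix function on $[0,L]$ with $\det\mathsf H>0$ almost everywhere. Thus $\mathsf H(x)$ is positive or negative definite, and its sign is an arbitrary measurable function. Consider
\begin{equation}\label{can}
Y'=\lambda\mathsf J\mathsf HY,\qquad Y(0)\in\C\,v_0(\lambda),\quad Y(L)\in\C\,v_1(\lambda).
\end{equation}
A real Dirac system with an integrable potential and a sign-changing weight takes this form after the substitution used in Lemma~\ref{le-fold}. Define folds as in Definition~\ref{def-fold} with $w=\sqrt{\det\mathsf H}$ and $\Gamma=\int\mathsf H$. Define $\ell(s,t)$ like $\ell_+(s,t)$, with $\mu_+(X)=\int_Xw$. The symbols $\W$, $\Delta$ and $m$ have the obvious meanings.

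\begin{theorem}\label{th-can}
Every system \eqref{can} has the following properties.
\begin{enumerate}
\item $R^{-1}\log\|\W(t,s;Rz)\|\to\ell(s,t)|\eta|$ in $\Lloc(\C)$. In particular, $\W(t,s;\cdot)$ has exponential type $\ell(s,t)$. It is constant if and only if $[s,t]$ is a fold.
\item If $[0,L]$ is not a fold, then $\Delta\not\equiv0$. Each sector $|\arg(\pm\lambda)|<\varepsilon<\pi/2$ contains $\ell(0,L)\Lambda/\pi+o(\Lambda)$ eigenvalues with $|\lambda|\le\Lambda$, and there are $o(\Lambda)$ others.
\item If two such systems have no folds and have the same Weyl function, then $\mathsf H=\tau'\,\widetilde{\mathsf H}\circ\tau$ for an increasing absolutely continuous bijection $\tau$, and $v_1$ is a constant multiple of $\widetilde v_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $\|\mathsf H\|=1$ and put $\W_R(t,s;z)=\W(t,s;Rz)$. Let $\mu_-=\sigma_-=0$ and $\sigma_+(X)=\int_Xw\sgn\mathsf H$. Ordinary points are the interior Lebesgue points of $\mathsf H$ with $\det\mathsf H>0$. The preceding proofs apply with the following changes.

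In Lemma~\ref{le-bounds} the system is $Y'=N_nz\mathsf J\mathsf H_nY$ with $\mathsf H_n\to\mathsf H$ in $L^1$. Substitute $Y=\mathsf T\widehat Y$, where $\mathsf T$ is a step function in $SL_2(\R)$ such that $\mathsf T^\top\mathsf H\mathsf T$ is close in $L^1$ to a scalar step function $\omega$. Such a $\mathsf T$ is obtained by approximating the function that equals $(|\mathsf H|/w)^{-1/2}$ where the norm of this matrix is below a large bound, and the identity elsewhere. Since $\mathsf T^{-1}\mathsf J=\mathsf J\mathsf T^\top$, only the case $\chi=1$ occurs. Item (iii) of that lemma holds for constant $\mathsf H$ with determinant $1$. The symmetry $z\mapsto\bar z$ remains, and $z\mapsto-z$ is lost.

Theorem~\ref{th-key} holds by Remark~\ref{re-can}. The proofs of Corollary~\ref{co-fold} and Lemma~\ref{le-rigid} are unchanged. The proof of Lemma~\ref{le-three} applies to the whole of $[0,L]$, because $\mu_-=0$. So Lemma~\ref{le-glue} is not needed, and (i) follows. Item (ii) is proved like Theorem~\ref{th-spec}, with the two half-planes in place of the four quadrants. For (iii), glue $-\mathsf H(-x)$ to $\widetilde{\mathsf H}$ as in Theorem~\ref{th-inv}. The matrix \eqref{K} is now the identity, as one sees at $\lambda=0$, and differentiation gives the claim.
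\end{proof}

\begin{remark}\label{re-sharp}
For $\det\mathsf H<0$ the transfer matrix can be constant although $\Gamma$ does not retrace itself. Let
\[
g_1=\exp\lambda\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
g_2=\exp\lambda\begin{bmatrix}1&1\\0&-1\end{bmatrix}.
\]
The double commutator $[[g_1,g_2],[g_1,g_2^{-1}]]$ is the identity, because the matrices are upper triangular. It is a nontrivial word in the free group. Its reduced form is the transfer matrix of a step Hamiltonian with determinant $-1$, and $\Gamma$ is a polygon that never reverses its direction.
\end{remark}

\appendix

\section{Quoted results}\label{AppA}

For the first theorem see \cite[Theorem~4.1.9]{Ho}.

\begin{theorem}\label{th-sub}
Let $u_n$ be subharmonic and locally uniformly bounded from above in a plane domain. Then either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a subharmonic function. If $u_n\to u$ in $\Lloc$, then the Riesz measures converge weakly, and $\limsup_n\sup_Ku_n\le\sup_Ku$ for every compact set $K$.
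\end{theorem}

\begin{lemma}\label{le-half}
Let $F$ be superharmonic in the upper half-plane with $0\le F\le C|z|$. Then
\[
\mathcal M_F(\varrho)=\frac{2}{\pi\varrho}\int_0^\pi F(\varrho e^{\iu\theta})\sin\theta\,d\theta
\]
is nonincreasing. If $\mathcal M_F=c$ almost everywhere, then $F=c\eta$.
\end{lemma}

This is classical. By the Riesz representation, $F$ is the sum of a term $c_0\eta$, the Poisson integral of a measure $\nu_0\ge0$ and the Green potential of a measure $\nu_1\ge0$. Computing the first sine coefficients of the kernels gives
\[
\mathcal M_F(\varrho)=c_0+\int\frac{\pi^{-1}d\nu_0(\zeta)+2\operatorname{Im}\zeta\,d\nu_1(\zeta)}{\max\{\varrho,|\zeta|\}^{2}} .
\]

A path as in the next theorem factors through a loop in the real tree coded by $h$. The statement is therefore one implication of \cite[Theorem~1.1]{BGLY}; for paths of bounded variation it goes back to \cite{HL}.

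\begin{theorem}\label{th-HL}
Let $\Gamma:[s,t]\to\R^k$ be continuous and of bounded variation. Let $h\ge0$ be continuous with $h(s)=h(t)=0$. Assume that $\Gamma(x)=\Gamma(x')$ whenever $h(x)=h(x')=\min_{[x,x']}h$. Then all iterated integrals of $\Gamma$ over $[s,t]$ of order at least $1$ vanish.
\end{theorem}

The minimal operator of \eqref{SL} is symmetric in the Krein space $L^2_r$, with both defect numbers equal to $2$. The conditions \eqref{BC} are given by a $2\times4$ matrix polynomial of the class $\mathbb P_{\mathsf Q}$ in \cite{CD}. Thus \cite[Theorems~5.2 and~6.5]{CD} contain the following.

\begin{theorem}\label{th-CD}
The problem \eqref{SL}, \eqref{BC} has a self-adjoint linearization $\widetilde A$ with a finite-dimensional exit space and with the same eigenvalues. If the set of eigenvalues is symmetric about $\R$, then the problem and $\widetilde A$ have the same regular points.
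\end{theorem}

\section{Proof of Theorem~\ref{th-key}}\label{AppB}

We lower the energy and shrink the intervals around $s_0$ and $t_0$ in turn, until the transfer matrix between them is bounded. Step~2 supplies the gain in one round, and Step~4 shows that for some starting point all rounds can be carried out.

\smallskip\noindent\emph{Step~1. Preparations.}
The function $r/p$ has the same sign at $s_0$ and $t_0$. Indeed, suppose for instance that it is positive at $s_0$ and negative at $t_0$. The hypothesis, the triangle inequality and Lemma~\ref{le-bounds}(i) give
\[
u_{s_0,s(\tau)}\le|\tau|\min\{|\xi|,|\eta|\}+o(\tau)\quad\text{on }\D_1 .
\]
By Lemma~\ref{le-bounds}(ii), the mean of this function over $\D_1$ is at least that of $|\tau||\eta|-o(\tau)$. This is a contradiction. Replacing $r$ by $-r$ if necessary, we assume that $r/p>0$ at both points.

In the coordinates \eqref{coord} near $s_0$ and $t_0$, the system \eqref{sys} has bounded coefficients $a_j(\tau)$, $b_j(\tau)$, $c_j(\tau)/R^2$, where $j=1$ and $j=2$, respectively. At the Lebesgue point $\tau=0$ we have
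\[
b_1(0)=\frac{r(s_0)}{w(s_0)},\qquad b_2(0)=-\frac{r(t_0)}{w(t_0)},\qquad a_j(0)b_j(0)=1 .
\]
Put $e_j(\tau)=|a_j(\tau)-a_j(0)|+|b_j(\tau)-b_j(0)|$.

Let $M\ge4$ be the absolute constant found in Step~2. We consider quadruples $(\alpha,\beta,R,\delta)$ with $R\ge1$ and $0<\delta\le1$. Such a quadruple is \emph{matched} if
\[
\bigl\|\W_R\bigl(t(\beta+\tau),s(\alpha+\tau);z\bigr)\bigr\|\le e^{R\delta}
\quad\text{for all}\quad|\tau|\le M\delta,\ z\in\D_1 .
\]
It is \emph{$\vartheta$-flat} if
\[
\int_{\alpha-M\delta}^{\alpha+M\delta}e_1\le\vartheta\delta
\qquad\text{and}\qquad
\int_{\beta-M\delta}^{\beta+M\delta}e_2\le\vartheta\delta .
\]

\smallskip\noindent\emph{Step~2. A statement about subharmonic functions.}
Call a family $U_{\tau,c}$, where $|\tau|,|c|\le M/2$, of subharmonic functions in $\{|z|<1\}$ \emph{$M$-admissible} if $U_{\tau,c}(\bar z)=U_{\tau,c}(z)$, $0\le U_{\tau,c}\le1+|c|$, and
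\[
U_{\tau,c}=|f-c\eta|\quad\text{for}\quad\eta>2/M,
\]
where $f$ is harmonic in that region, independent of $\tau$ and $c$, and $|f|\le1$. We claim that for some $M\ge4$ every $M$-admissible family has a number $c\in[-2,2]$ with
\begin{equation}\label{gain}
U_{\tau,c}\le1/40\quad\text{on }\D_{1/16}\quad\text{for all }|\tau|\le M/2 .
\end{equation}

Otherwise take counterexamples with $M\to\infty$. Along a subsequence the functions $f$ converge locally uniformly to a harmonic function $f$ in the upper half-disc, with $|f|\le1$. For each $c\in\R$ we have $U_{\tau,c}\to U_c$ in $L^1$, uniformly in $\tau$, where
\[
U_c(z)=\bigl|f(\xi+\iu|\eta|)-c|\eta|\bigr| .
\]
So every $U_c$ is subharmonic in the disc.

Suppose that $f$ has a nontangential limit $f_0\ne0$ at some $\xi_0\in(-1,1)$. Let $|c|\to\infty$ with $\sgn c=\sgn f_0$. Then $U_c(\xi_0+z/|c|)\to\bigl||f_0|-|\eta|\bigr|$ in $\Lloc(\C)$. This function is not subharmonic, a contradiction. Hence the boundary values of $f$ on $(-1,1)$ vanish almost everywhere, and $f$ extends to a harmonic function in the disc that is odd in $\eta$.

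Write $f=\sum_{k\ge1}\gamma_k\operatorname{Im}z^k$; then $|\gamma_k|\le2$. With $c=\gamma_1$ we get $U_c\le4|z|^2\le1/64$ on $\D_{1/16}$. By Theorem~\ref{th-sub}, \eqref{gain} holds for large $M$. This contradiction proves the claim, and we fix $M$.

\smallskip\noindent\emph{Step~3. One round.}
We claim that there are $\vartheta_0>0$ and $N_0\ge16$ with the following two properties.
\begin{itemize}
\item[(a)] If $(\alpha,\beta,R,\delta)$ is matched and $\vartheta_0$-flat and $R\delta\ge N_0$, then $(\alpha,\beta',R/16,\delta/2)$ is matched for some $\beta'$ with $|\beta'-\beta|\le2\delta$.
\item[(b)] If $R\ge N_0$, $R|\alpha-\alpha'|\ge N_0$ and $\bigl|\int_\alpha^{\alpha'}e_1\bigr|\le\vartheta_0|\alpha-\alpha'|$, then
\[
\max_{z\in\D_1}\bigl\|\W_R\bigl(s(\alpha'),s(\alpha);z\bigr)\bigr\|\ge e^{R|\alpha-\alpha'|/2}.
\]
\end{itemize}

If (b) failed for all $\vartheta_0$ and $N_0$, we could magnify the intervals to length $1$ and apply Lemma~\ref{le-bounds}(iii). This would give $|\eta|\le1/2$ on $\D_1$, which is false.

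Suppose that (a) fails for a sequence of quadruples with $\vartheta_0\to0$ and $R\delta\to\infty$. Then $R\to\infty$. The functions
\[
(R\delta)^{-1}\log\bigl\|\W_R\bigl(t(\beta+\delta\tau'),s(\alpha+\delta\tau);z\bigr)\bigr\|,
\qquad|\tau|,|\tau'|\le M,
\]
are uniformly bounded on $\D_1$ and uniformly Lipschitz in $\tau,\tau'$. Along a subsequence they have subharmonic limits $V_{\tau,\tau'}\ge0$ in the open disc, with $V_{\tau,\tau}\le1$. By Lemma~\ref{le-bounds}(iii), the corresponding limit for two points $\tau,\tau'$ of the same interval is $|\tau-\tau'||\eta|$. By \eqref{pluck}, all these limits satisfy \eqref{four} and \eqref{seg}. Two applications of \eqref{seg} give, for $\eta>0$,
\[
V_{\tau,\tau'}=\max_{i,j=\pm1}\bigl(f_{i,j}+(i\tau+j\tau')\eta\bigr),
\qquad f_{i,j}=V_{iM,jM}-2M\eta .
\]
The functions $f_{i,j}$ are subharmonic in the upper half-disc. They satisfy $f_{i,j}\le V_{0,0}\le1$ and $f_{i,i}\le1-2M\eta$.

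For the four endpoints of the two intervals, the three sums in \eqref{four} are
\[
4M\eta,\qquad V_{M,M}+V_{-M,-M}\le2,\qquad V_{M,-M}+V_{-M,M}.
\]
Their maximum is attained at least twice. So $f_{1,-1}+f_{-1,1}=0$ for $\eta>2/M$. In this region $f=f_{1,-1}$ is therefore harmonic, and $|f|\le1$.

If $|\tau|,|c|\le M/2$, $\tau'=\tau+c$ and $\eta>2/M$, the terms with $i=j$ in the maximum are at most $1-M\eta/2<0$. Hence $V_{\tau,\tau+c}=|f-c\eta|$ there. Also $V_{\tau,\tau+c}\le V_{\tau,\tau}+|c||\eta|$ in the whole disc. Thus $U_{\tau,c}=V_{\tau,\tau+c}$ is $M$-admissible. Take $c$ as in \eqref{gain} and put $\beta'=\beta+c\delta$. Since
\[
\|\W_{R/16}(t,s;z)\|\le16\,\|\W_R(t,s;z/16)\|
\]
and $1/40<1/32$, Theorem~\ref{th-sub} and the Lipschitz bound show that $(\alpha,\beta',R/16,\delta/2)$ is eventually matched. This contradiction proves (a).

\smallskip\noindent\emph{Step~4. Descent to bounded $R\delta$.}
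Let $N\ge N_0$ and $0<\vartheta\le\vartheta_0$. We claim that there are matched $\vartheta$-flat quadruples with $N\le R\delta<32N$ and with $|\alpha|$, $|\beta|$, $\delta$ arbitrarily small.

Let $\varepsilon>0$ be small in terms of $\vartheta$, $M$ and $w(t_0)$. For all sufficiently small $\delta_0$,
\[
\int_{-2M\delta_0}^{2M\delta_0}(e_1+e_2)\le\varepsilon\delta_0
\qquad\text{and}\qquad
\sup_{\D_1}u_{s(\tau),t(\tau)}\le\frac{\delta_0}2\quad\text{for }|\tau|\le2M\delta_0 .
\]
By Theorem~\ref{th-sub} and \eqref{lip} there is $R_0\ge N/\delta_0$ such that $(\alpha,\alpha,R_0,\delta_0)$ is matched for all $|\alpha|\le\delta_0$. Put $R_j=16^{-j}R_0$ and $\delta_j=2^{-j}\delta_0$. Let $j_*$ be the last index with $R_j\delta_j\ge N$.

Let $G$ be the set of $\alpha\in[-\delta_0,\delta_0]$ such that
\[
\int_{\alpha-\varrho}^{\alpha+\varrho}e_1\le\vartheta\varrho/M\quad\text{for all}\quad0<\varrho\le M\delta_0 .
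\]
By the Hardy--Littlewood maximal theorem, $|G|\ge\delta_0$ if $\varepsilon$ is small. For $\alpha\in G$ put $\beta_0(\alpha)=\alpha$. As long as $j<j_*$ and $(\alpha,\beta_j(\alpha),R_j,\delta_j)$ is $\vartheta$-flat, choose $\beta_{j+1}(\alpha)$ by (a). All these quadruples are matched. The intervals
\[
B_j(\alpha)=[\beta_j(\alpha)-M\delta_j,\ \beta_j(\alpha)+M\delta_j]
\]
decrease with $j$, because $M\ge4$. If for some $\alpha$ we reach a $\vartheta$-flat quadruple with $j=j_*$, the claim is proved.

Otherwise each $\alpha\in G$ has a stopping index $j(\alpha)\le j_*$. With $B(\alpha)=B_{j(\alpha)}(\alpha)$ we have
\[
\int_{B(\alpha)}e_2>\vartheta\delta_{j(\alpha)} .
\]
Suppose that $B(\alpha)$ meets $B(\alpha')$ and $j=j(\alpha)\le j(\alpha')$. Then $B_j(\alpha)$ meets $B_j(\alpha')$, so $|\beta_j(\alpha)-\beta_j(\alpha')|\le2M\delta_j$. Pass from $s(\alpha)$ to $t(\beta_j(\alpha))$, then to $t(\beta_j(\alpha'))$, and then to $s(\alpha')$. Matching and \eqref{lip} give
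\[
\max_{z\in\D_1}\bigl\|\W_{R_j}\bigl(s(\alpha'),s(\alpha);z\bigr)\bigr\|\le e^{C_1R_j\delta_j},
\qquad C_1=2+4M/w(t_0).
\]
If $|\alpha-\alpha'|\ge\delta_j$, then (b) applies with $R=R_j$. In either case $|\alpha-\alpha'|\le2C_1\delta_j$.

Choose disjoint intervals $B(\alpha_i)$ greedily, in order of decreasing length, so that every $B(\alpha)$ meets a chosen interval that is at least as long. Then
\[
\delta_0\le|G|\le4C_1\sum_i\delta_{j(\alpha_i)}
\le\frac{4C_1}{\vartheta}\sum_i\int_{B(\alpha_i)}e_2
\le\frac{4C_1\varepsilon}{\vartheta}\,\delta_0 .
\]
For small $\varepsilon$ this is impossible, and the claim follows.

\smallskip\noindent\emph{Step~5. Conclusion.}
Fix $N\ge N_0$. By Step~4 there is a sequence of matched $\vartheta$-flat quadruples with $\vartheta,\alpha,\beta,\delta\to0$ and $R\delta\to N'\ge N$. In particular $R\to\infty$. By Montel's theorem we may assume that $\W_R(t(\beta),s(\alpha);z)$ converges to a holomorphic function $\mathcal G(z)$ in $\{|z|<1\}$. In the variable $\theta=R\tau$, the coefficient matrices on the two intervals converge in $L^1$ to
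\[
\mathcal A_j(z)=\begin{bmatrix}0&a_j(0)\\-z^2b_j(0)&0\end{bmatrix},\qquad j=1,2 .
\]
So $\Phi(\theta)=e^{\theta\mathcal A_2}\mathcal Ge^{-\theta\mathcal A_1}$ satisfies $\|\Phi(\theta)\|\le e^{N'}$ for $|\theta|\le T=MN'$.

Both matrices $\mathcal A_j(z)$ have the eigenvalues $\pm\iu z$. For $z\ne0$, therefore, $\Phi$ is a linear combination of $1$ and $e^{\pm2\iu z\theta}$. It follows that $\mathcal X=\Phi'(0)=\mathcal A_2\mathcal G-\mathcal G\mathcal A_1$ satisfies
\begin{equation}\label{X}
\mathcal X(z)\sin(2Tz)=z\bigl(\Phi(T)-\Phi(-T)\bigr).
\end{equation}
The mean of $\log|\sin(2Tz)|$ over $|z|=1/2$ is $2T/\pi+o(T)$ as $T\to\infty$. The mean value inequality thus gives
\begin{equation}\label{small}
\log|\mathcal X_{12}(0)|\le N'-2MN'/\pi+o(N').
\end{equation}

The upper right entry of $\W_R$ is $R$ times that of $\W$, and it stays bounded. Hence $\W(t_0,s_0;0)$ is lower triangular. Denote its diagonal entries by $\kappa$ and $1/\kappa$. They are also the diagonal entries of $\mathcal G(0)$, so
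\[
\mathcal X_{12}(0)=a_2(0)/\kappa-\kappa a_1(0).
\]
This number does not depend on $N$. Letting $N\to\infty$ in \eqref{small}, we find $a_2(0)=\kappa^2a_1(0)$, that is, $b_1(0)=\kappa^2b_2(0)$. Since $\varphi(t_0)=\kappa\varphi(s_0)$,
\[
\frac{\Gamma'(s_0)}{w(s_0)}=b_1(0)\,\varphi(s_0)\varphi(s_0)^\top
=b_2(0)\,\varphi(t_0)\varphi(t_0)^\top=-\frac{\Gamma'(t_0)}{w(t_0)} .
\]
This proves Theorem~\ref{th-key}. \qed

\begin{remark}\label{re-can}
For the system \eqref{can} the first paragraph of Step~1 is not needed. Let $\mathsf H_1(\tau)=\mathsf H(s(\tau))/w(s_0)$, $\mathsf H_2(\tau)=-\mathsf H(t(\tau))/w(t_0)$ and $e_j=\|\mathsf H_j-\mathsf H_j(0)\|$. Steps~2--4 are unchanged. In Step~5 we have $\mathcal A_j(z)=z\mathsf J\mathsf H_j(0)$, again with the eigenvalues $\pm\iu z$, and $\mathcal G(0)$ is the identity. By \eqref{X}, the bound \eqref{small} holds for every entry of $\mathcal X(z)/z$ at $z=0$. This matrix is $\mathsf J(\mathsf H_2(0)-\mathsf H_1(0))$. Hence $\mathsf H_1(0)=\mathsf H_2(0)$, which is the assertion of Theorem~\ref{th-key}.
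\end{remark}

\end{document}
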